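\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,indentfirst}
\usepackage[margin=2cm]{geometry}
\title{\textbf{Upper and lower bounds on the mass of the light QED meson\\
and the anomalous particles at $\sim$17 and $\sim$38 MeV}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The open-string model identifies the hypothetical X17 and E38 particles
with bound states of $u$ and $d$ quarks in (1+1)D QED. Its masses, 17.9
and 36.4 MeV, come from a semi-empirical formula which omits the
isoscalar--isovector mixing and assumes a quark mass term proportional
to $\alpha$. We remove both assumptions. For small quark masses the light
sector is a non-integrable double sine-Gordon theory. On the light front
its squared mass operator is a sum of two operators with exactly known
spectra, weighted by the two quark condensates. From this structure and
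from inequalities for the condensates we derive analytic upper and lower
bounds on the lightest mass, valid in this effective theory for every
ratio of the quark masses. With a flux tube radius of 0.40 fm and the
tabulated current quark masses, they give $14.0\le m_X\le15.9$ MeV
without any calibration to the pion. A mass of 16.9 MeV calls for quark
masses larger by 8\% to 30\%, for which a first-order estimate puts the
heavy partner near 40 MeV. The light field is 90\% isoscalar, and $m_X^2$
scales as $\alpha^{4/9}$ in the chiral limit. The quark masses which give
the X17 cannot also give the pion in the two-flavor QCD version of the
model.
\end{abstract}

\section{Introduction}

In 2016 the ATOMKI group reported an excess of $e^+e^-$ pairs in a
transition of $^8$Be and attributed it to a new boson, the X17
\cite{Kra16}. A later measurement in $^4$He gave its mass as
$16.94\pm0.12\pm0.21$ MeV \cite{Kra21}. Diphoton structures near 17 and
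38 MeV, the second of which is called the E38, have been reported at
Dubna \cite{Abr19,Abr23}. Neither particle is established. MEG II saw no
significant X17 signal \cite{MEG}, and the PADME excess near 16.9 MeV
amounts to about two standard deviations \cite{PADME}.

Wong has proposed that these particles are QED mesons, that is,
$q\bar q$ pairs confined in a flux tube by the Schwinger mechanism
\cite{Sch62,Won10,Won20,Won24}. The main quantitative support for the
proposal is a mass formula which gives $17.9\pm1.5$ MeV for an isoscalar
state and $36.4\pm3.8$ MeV for an isovector state \cite{Won20,Won24}. The
same values are used in the most recent work on the model \cite{Won26}.
Two steps in that formula are assumed. First, the states are taken to have
definite isospin, although the electric charges which bind them break
isospin. Second, the quark mass term is taken to be $m_\pi^2\alpha/\alpha_s$.
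This term supplies about 60\% of the squared mass of the lighter state.
It is therefore necessary to find what masses the (1+1)D theory itself
gives.

For two flavors of equal charge the corresponding problem is well
understood. The light sector is an integrable sine-Gordon theory
\cite{Col76,Smi97}, and Cuomo et al.\ have recently given a detailed
account of the spectrum \cite{Cuo26}. For unequal charges, Mouland, Tong,
and Zan identified the massless boson and analyzed the phases as the
fermion masses are varied \cite{Mou25}. With charges $2/3$ and $-1/3$ the
light sector is a double sine-Gordon theory, which is not integrable. The
masses of such theories have been studied by perturbing in one of the
two cosines, by semiclassical methods, and by numerical truncation
\cite{Del98,Baj01,Tak06}. For the QED mesons neither cosine is small.

We obtain here a two-sided analytic bound which requires neither cosine
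to be small. It is given by Equations (\ref{Fbound}) and (\ref{main}).
We use Burkardt's observation that the vacuum enters the light-front
Hamiltonian of a scalar theory only through expectation values
\cite{Bur93}, the familiar device of bounding a Hamiltonian by splitting
it into soluble parts \cite{And51}, and a correlation inequality of the
Ginibre type \cite{Gin70,Fro78}. To our knowledge the resulting mass
bounds are new, both for the QED mesons and for the double sine-Gordon
theory. We take the (1+1)D model of \cite{Won24} as given, and we do not
address whether QED can confine quarks in (3+1)D.

\section{The Schwinger Confinement Mechanism for Quarks of Unequal Charges}

As in \cite{Won24}, we consider one Dirac field for each flavor, with
$Q_u=2/3$, $Q_d=-1/3$, positive masses $m_u$ and $m_d$, and no
background electric field. The coupling constant is
$g^2=4\alpha/R_T^2$, where $R_T$ is the flux tube radius. The bosonized
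Lagrangian is \cite{Col76}
\begin{equation}
{\cal L}=\sum_{f=u,d}\left[\frac12(\partial\phi_f)^2
+\frac{m_f}{\pi}\cos(2\sqrt\pi\,\phi_f)\right]
-\frac{g^2}{2\pi}\,(Q_u\phi_u+Q_d\phi_d)^2 .
\label{L}
\end{equation}
Exponential operators are normalized by
$\langle e^{i\omega\phi(x)}e^{-i\omega\phi(0)}\rangle\to|x|^{-2\Delta}$
at short distances, where $\Delta=\omega^2/4\pi$ is the scaling
dimension.

In the isospin basis $\Phi_{0,1}=(\phi_u\pm\phi_d)/\sqrt2$, the last term
of Equation (\ref{L}) gives the squared mass matrix
\begin{equation}
\frac{g^2}{18\pi}\begin{pmatrix}1&3\\3&9\end{pmatrix}.
\label{matrix}
\end{equation}
For $\alpha=1/137$ and $R_T=0.40$ fm, its diagonal elements are
$(11.2~{\rm MeV})^2$ and $(33.6~{\rm MeV})^2$. These are the values
listed for massless quarks in Table 1 of \cite{Won24}. The off-diagonal
element is, however, three times the first of them, and the determinant
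vanishes. The normal modes are
\begin{equation}
\chi=\frac{\phi_u+2\phi_d}{\sqrt5}=\frac{3\Phi_0-\Phi_1}{\sqrt{10}},
\qquad
\sigma=\frac{2\phi_u-\phi_d}{\sqrt5}=\frac{\Phi_0+3\Phi_1}{\sqrt{10}} .
\label{modes}
\end{equation}
The field $\sigma$ is 90\% isovector and has the Schwinger mass
\begin{equation}
M=g\sqrt{5/(9\pi)}=35.45~{\rm MeV}.
\end{equation}
The field $\chi$ is 90\% isoscalar, and it is the massless boson known
from \cite{Col76,Mou25}. The light QED meson thus has a mass only because
the quarks do, and the quark mass term must be treated
non-perturbatively.

\section{Generalizing the Description from Massless to Massive Quarks}

\subsection{The Effective Theory of the Light Field}

With $\beta=\sqrt{4\pi/5}$, the arguments of the two cosines in Equation
(\ref{L}) are $\beta(\chi+2\sigma)$ and $\beta(2\chi-\sigma)$. For
$m_f\ll M$ we integrate out $\sigma$, as Coleman did for equal charges
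\cite{Col76}. Its Euclidean propagator is $K_0(Mr)/2\pi$, so that
$\langle e^{i\omega\sigma}\rangle=\Lambda^{\omega^2/4\pi}$ with
$\Lambda=e^\gamma M/2$, where $\gamma$ is Euler's constant. The first
cumulant gives
\begin{equation}
{\cal L}_{\rm eff}=\frac12(\partial\chi)^2+z_u\cos\beta_u\chi+z_d\cos\beta_d\chi,
\qquad \beta_u=\beta,\quad\beta_d=2\beta,
\label{eff}
\end{equation}
with $z_f=m_f\Lambda^{1-\Delta_f}/\pi$ and the dimensions
$\Delta_u=1/5$ and $\Delta_d=4/5$.

Let $m_X$ be the lightest meson mass. A term of order $z_u^iz_d^j$ in
the higher cumulants which generates an operator of dimension $\Delta$ has
the relative size $(m_X/M)^{9i/5+6j/5+\Delta-2}$. Constants do not affect
the masses. Among the other terms, only one has an exponent below $12/5$.
It is the term $z_uz_d\cos\beta\chi$, with the exponent $6/5$. To evaluate
it, we use
$e^{i\beta\chi(r)}e^{-2i\beta\chi(0)}\to r^{-4/5}e^{-i\beta\chi(0)}$ and
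multiply by the connected average over $\sigma$. We obtain
\begin{equation}
\delta z_u=\frac{z_uz_d}{2}\int d^2r\;r^{-4/5}
\left[e^{-\frac45K_0(Mr)}-1\right]=-\frac{\pi J z_uz_d}{M^{6/5}},
\end{equation}
where $J=\int_0^\infty d\rho\,\rho^{1/5}[1-e^{-4K_0(\rho)/5}]=0.709$. The
couplings are therefore
\begin{equation}
z_u=\frac{m_u}{\pi}\Lambda^{4/5}\left(1-0.693\,\frac{m_d}{M}\right),
\qquad z_d=\frac{m_d}{\pi}\Lambda^{1/5}.
\label{z}
\end{equation}
With these couplings, Equation (\ref{eff}) describes the light sector up
to relative corrections of order $(m_X/M)^{12/5}$. In Sections 4 and 5
we work with this theory and make no further expansion.

Let $-W(z_u,z_d)$ be its vacuum energy density, which is finite because
$\Delta_f<1$. We define
\begin{equation}
w_f=z_f\langle\cos\beta_f\chi\rangle=z_f\,\partial W/\partial z_f .
\end{equation}
The $w_f$ represent $-m_f\langle\bar\psi_f\psi_f\rangle$ in the effective
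theory, and we call them the condensates. As $W$ has dimension 2 and
$z_f$ has dimension $2-\Delta_f$, we have the exact relation
\begin{equation}
W=\sum_f\left(1-\frac{\Delta_f}{2}\right)w_f=\frac9{10}w_u+\frac35w_d .
\label{euler}
\end{equation}

\subsection{Exact Results When One Quark Is Massless}

If only one cosine is present, with coupling $z$ and dimension
$\Delta<1$, Equation (\ref{eff}) is the sine-Gordon model. We put
$\xi=\Delta/(2-\Delta)$, so that $\xi_u=1/9$ and $\xi_d=2/3$, and we
choose the vacuum at $\chi=0$. We need five published results.

(i) The particles are a soliton and an antisoliton of mass $M_s$, and
breathers of mass $2M_s\sin(n\pi\xi/2)$ with $1\le n<1/\xi$. The $n$th
breather has the parity $(-1)^n$ under $\chi\to-\chi$ \cite{Zam79}.

(ii) The mass $\mu$ of the first breather $B$ and the vacuum energy are
given by \cite{Zam95,Des91}
\begin{equation}
\mu=\frac{4\sin(\pi\xi/2)\,\Gamma(\xi/2)}{\sqrt\pi\,\Gamma((1+\xi)/2)}
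\left[\frac{\pi z\,\Gamma(1-\Delta/2)}{2\,\Gamma(\Delta/2)}\right]^{1/(2-\Delta)},
\qquad W=\frac{\mu^2}{8\sin\pi\xi}.
\label{SG}
\end{equation}
We write $B_f$, $\mu_f$, and $W_f$ for these quantities when only $z_f$
is kept. Then $\mu_u=1.6320\,z_u^{5/9}$ and $\mu_d=4.8484\,z_d^{5/6}$.

(iii) The residue of $B$ in the propagator of $\chi$ is \cite{Kar78}
\begin{equation}
Z=(1+\xi)\frac{\pi\xi/2}{\sin(\pi\xi/2)}
\exp\left(-\frac1\pi\int_0^{\pi\xi}\frac{t\,dt}{\sin t}\right),
\qquad Z_u=0.99857,\quad Z_d=0.8156 .
\label{Z}
\end{equation}

(iv) Let a second cosine be added, with $k$ times the frequency of the
first and with an infinitesimal condensate $w'$. The diagonal breather
form factor \cite{Luk97} gives the mass shift \cite{Del98,Baj01}
\begin{equation}
\delta\mu^2=\frac{8\sin^2(k\pi\xi)}{\sin\pi\xi}\,w' .
\label{FF}
\end{equation}
For $k=1$ this agrees with the derivative of Equation (\ref{SG}).

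(v) The formula of Lukyanov and Zamolodchikov \cite{LZ97} gives, for
$G=\langle\cos\beta_u\chi\rangle$ at $z_u=0$,
\begin{equation}
G=\left[\frac{\mu_d\,\Gamma(\frac56)\Gamma(\frac23)}{4\sqrt\pi}\right]^{1/5}
\exp\int_0^\infty\frac{dt}{t}\left[\frac{\sinh(2t/5)}{2\sinh t\,\cosh(3t/5)}
-\frac{e^{-2t}}5\right]=1.0184\,\mu_d^{1/5}.
\label{G}
\end{equation}
The integral equals 0.3251.

These are exact results in the sense of integrable field theory. The last
was proposed in \cite{LZ97} as a conjecture. Together with (iv), it has
been tested numerically at another coupling to about 5 parts in $10^4$
\cite{Tak06}.

\section{How Does the QED Meson Mass Depend on the Quark Condensates?}

We quantize Equation (\ref{eff}) on the line $x^+=0$, where
$x^\pm=(x^0\pm x^1)/\sqrt2$. The modes of non-zero momentum are
\begin{equation}
\chi(x^-)=\int_0^\infty\frac{dp}{\sqrt{4\pi p}}
\left(a_pe^{-ipx^-}+a_p^\dagger e^{ipx^-}\right),
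\qquad[a_p,a_q^\dagger]=\delta(p-q).
\end{equation}
Since $P^+\ge0$, every $a_p$ annihilates the exact vacuum. We make the
standard assumption of light-front quantization that the Fock states are
complete in the vacuum sector of a massive theory, so that the spectrum is
determined by the matrix elements of $P^-$ between them.

The form of $P^-$ was found by Burkardt \cite{Bur93}, and we give a short
derivation. The commutator of $a_p$ or $a_p^\dagger$ with the full
operator $e^{i\omega\chi(x)}$ is a number times $e^{i\omega\chi(x)}$. The
same numbers occur for the normal-ordered operator
$:\!e^{i\omega\chi(x)}\!:$. In a matrix element between Fock states, we
move all annihilation operators to the right and all creation operators
to the left. Only a vacuum expectation value remains, and hence
\begin{equation}
e^{i\omega\chi}=\langle e^{i\omega\chi}\rangle:\!e^{i\omega\chi}\!:
\end{equation}
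between Fock states. The field equation then reads
$2\partial_+\partial_-\chi=-\sum_fw_f\beta_f:\!\sin\beta_f\chi\!:$. It
fixes $[P^-,a_p^\dagger]$ for all $p>0$, and with $P^-|0\rangle=0$ it
fixes all the matrix elements of $P^-$. The squared mass operator
$\hat m^2=2P^+P^-$ is therefore
\begin{equation}
\hat m^2=w_uh_u+w_dh_d,\qquad
h_f=2P^+\!\int dx^-\left(1-:\!\cos\beta_f\chi\!:\right).
\label{LF}
\end{equation}

We work at a fixed $P^+>0$. The operators $h_u$ and $h_d$ act on the same
space and do not depend on the quark masses. We can thus learn their
properties from the two soluble limits and use them for all quark masses.

We begin with their spectra. When only $z_f$ is present,
$\hat m^2=w_fh_f$ has the sine-Gordon spectrum. By Equations
(\ref{euler}) and (\ref{SG}), the lowest eigenvalue of $h_f$ is
$c_f=4(2-\Delta_f)\sin\pi\xi_f$, or
\begin{equation}
c_u=\frac{36}5\sin\frac\pi9=2.4625,\qquad c_d=\frac{12\sqrt3}5=4.1569 .
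\label{c}
\end{equation}
The normalized eigenvector $|B_f\rangle$ is odd under $\chi\to-\chi$. By
(i), the rest of the spectrum of $h_d$ starts at the soliton pair
threshold $4c_d/3$. The second level of $h_u$ is even and lies at
$4\cos^2(\pi/18)\,c_u=3.879\,c_u$. Its second odd level lies at
$c_u/[4\sin^2(\pi/18)]=8.291\,c_u$.

We need next the expectation value of each operator in the ground state of
the other. Consider the situation in (iv), and let $h'$ and
$\Delta'=k^2\Delta$ belong to the second cosine. Equation (\ref{LF}) gives
$\delta\mu^2=c\,\delta w+\langle B|h'|B\rangle w'$, because the first
condensate changes as well. Since $\delta W=w'$, the first equality in
Equation (\ref{euler}) gives $\delta w=\Delta'w'/(2-\Delta)$. Comparison
with Equation (\ref{FF}) yields
\begin{equation}
t(k)\equiv\langle B|h'|B\rangle
=\frac{8\sin^2(k\pi\xi)}{\sin\pi\xi}-4k^2\Delta\sin\pi\xi .
\label{tk}
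\end{equation}
With $(\xi,k)=(2/3,1/2)$ and $(1/9,2)$, we find
\begin{equation}
t_u\equiv\langle B_d|h_u|B_d\rangle=\frac{18\sqrt3}5=6.2354,\qquad
t_d\equiv\langle B_u|h_d|B_u\rangle=8.5699 .
\label{t}
\end{equation}

Equation (\ref{tk}) provides a non-perturbative test of the light-front
description. By the variational principle, $t(k)$ cannot be less than the
lowest eigenvalue of $h'$, which is
$c(k)=4(2-k^2\Delta)\sin[\pi k^2\Delta/(2-k^2\Delta)]$. The two functions
are equal at $k=1$, so they must be tangent there. The first comes from a
form factor and the second from the vacuum energy, and their tangency has
not been imposed. Differentiation gives
\begin{equation}
t'(1)=16\pi\xi\cos\pi\xi-8\Delta\sin\pi\xi=c'(1)
\label{test}
\end{equation}
for every $\Delta<1$, as required.

We need finally the overlap $S=|\langle B_u|B_d\rangle|$. The field $\chi$
creates from the vacuum only the one-quantum state $|1\rangle$, so
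$|\langle1|B_f\rangle|^2=Z_f$. The angles
$\theta_f=\arccos\sqrt{Z_f}$ are $\theta_u=0.0378$ and $\theta_d=0.4439$.
The triangle inequality for angles between rays gives
$\cos(\theta_d+\theta_u)\le S\le\cos(\theta_d-\theta_u)$, and hence
\begin{equation}
0.785\le S^2\le0.844 .
\label{S}
\end{equation}

\section{Upper and Lower Bounds on the Mass of the Light QED Meson}

\subsection{Bounds in Terms of the Condensates}

Let $F(w_u,w_d)$ be the bottom of the spectrum of $w_uh_u+w_dh_d$, so that
$m_X^2=F$ at the actual condensates. We write
\begin{equation}
\hat m^2=L+K,\qquad L=c_uw_u+c_dw_d,\qquad K=w_u(h_u-c_u)+w_d(h_d-c_d).
\end{equation}
Both terms of $K$ are non-negative. Using also $|B_d\rangle$ and
$|B_u\rangle$ as trial states, we have
\begin{equation}
c_uw_u+c_dw_d\le F\le\min\{t_uw_u+c_dw_d,\;c_uw_u+t_dw_d\}.
\label{GOR}
\end{equation}
These inequalities take the place of the Gell-Mann--Oakes--Renner
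relation, on which the semi-empirical mass term was modeled.

The second level of $h_u$ gives
$K\ge7.09\,w_u(1-|B_u\rangle\langle B_u|)$. Thus $K$ has at most one level
below $7.09\,w_u$, and such a level is odd. Equation (\ref{GOR}) shows
that the spectrum of $K$ starts below $3.78\,w_u$. For all positive quark
masses, the lightest meson of the effective theory is therefore a single
isolated state with the pseudoscalar quantum numbers of $\chi$.

We can sharpen both sides of Equation (\ref{GOR}). We define
\begin{align}
a_u&=7.291\,c_uw_u=17.954\,w_u, & a_d&=c_dw_d/3=1.3856\,w_d,\nonumber\\
b_u&=(t_u-c_u)w_u=3.7728\,w_u, & b_d&=(t_d-c_d)w_d=4.4130\,w_d .
\end{align}
On odd states, the spectra of $h_u$ and $h_d$ give
\begin{equation}
K\ge a_u+a_d-\bigl(a_u|B_u\rangle\langle B_u|+a_d|B_d\rangle\langle B_d|\bigr).
\end{equation}
The operator in parentheses has rank two, and its largest eigenvalue is
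$\frac12[a_u+a_d+\sqrt{(a_u-a_d)^2+4a_ua_dS^2}]$. This bounds $K$ from
below.

For an upper bound we use the Rayleigh--Ritz method in the plane of
$|B_d\rangle$ and $|B_u\rangle$. The diagonal elements of $K$ are $b_u$
and $b_d$. The off-diagonal element vanishes, because each term of $K$
annihilates one of the two vectors. The lowest eigenvalue of $K$ is
therefore at most the smaller root $\kappa$ of
$(b_u-\kappa)(b_d-\kappa)=\kappa^2S^2$.

Both bounds decrease as $S^2$ increases. With Equation (\ref{S}), we
obtain $F_-\le F\le F_+$, where
\begin{subequations}\label{Fbound}
\begin{align}
F_-&=L+\frac12\left[a_u+a_d-\sqrt{(a_u-a_d)^2+4(0.844)\,a_ua_d}\,\right],\\
F_+&=L+\frac{2b_ub_d}{b_u+b_d+\sqrt{(b_u-b_d)^2+4(0.785)\,b_ub_d}} .
\end{align}
\end{subequations}

\subsection{Bounds in Terms of the Quark Masses}

It remains to control the condensates. We first recall why each
$\langle\cos\beta_f\chi\rangle$ is a non-decreasing function of $z_u$ and
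$z_d$ \cite{Gin70,Fro78}. We regulate the Euclidean theory with a cutoff
and with a small mass term which selects the vacuum at $\chi=0$. We take
two copies $\chi$ and $\chi'$ and put $\chi_\pm=(\chi\pm\chi')/2$. In the
Gaussian measure, $\chi_+$ and $\chi_-$ are independent and identically
distributed. The identities
\begin{equation}
\cos\omega\chi+\cos\omega\chi'=2\cos\omega\chi_+\cos\omega\chi_-,\qquad
\cos\omega\chi-\cos\omega\chi'=-2\sin\omega\chi_+\sin\omega\chi_-
\end{equation}
factorize the interaction and the observables. The connected correlator of
two cosines is half the average of a product of two such differences. On
expanding in $z_u$ and $z_d$, every term becomes an integral of the square
of a Gaussian average, with a positive coefficient. The correlator is
therefore non-negative, and so is its integral, which is the derivative in
question.

Comparing with the theory at $z_u=0$, and defining $v=z_uG$, we get
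\begin{equation}
w_u\ge v,\qquad w_d\ge\frac53W_d,\qquad W\ge W_d+v .
\label{low}
\end{equation}
The last inequality follows by integrating $\partial W/\partial z_u\ge G$.

We also need an upper bound on $W$. It is the logarithm of a partition
function per unit area, and so it is convex in $(z_u,z_d)$ by H\"older's
inequality. We write $(z_u,z_d)$ as a weighted mean of $(z_u/\lambda,0)$
and $(0,z_d/(1-\lambda))$. Since $W_u\propto z_u^{10/9}$ and
$W_d\propto z_d^{5/3}$, we have for every $0<\lambda<1$
\begin{equation}
W\le W_+\equiv\lambda^{-1/9}W_u+(1-\lambda)^{-2/3}W_d .
\label{up}
\end{equation}

We now locate the extremes of $F$ in the region allowed by Equations
(\ref{low}) and (\ref{up}). As an infimum of linear functions with
positive coefficients, $F$ is concave and is non-decreasing in each
argument. Moreover, Equations (\ref{euler}), (\ref{c}), and (\ref{t}) give
the identity
\begin{equation}
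t_uw_u+c_dw_d=4\sqrt3\left(\frac9{10}w_u+\frac35w_d\right)=4\sqrt3\,W .
\end{equation}
On a segment of fixed $W$ in the $(w_u,w_d)$ plane, we therefore have
$F\le4\sqrt3\,W$, with equality at the end $w_u=0$. A concave function
with its maximum at one end is monotonic. Hence $F$ cannot increase when
$w_u$ increases at fixed $W$.

Starting from the actual condensates, we increase $w_u$ at fixed $W$ until
$w_d=5W_d/3$. At that point $w_u=10(W-W_d)/9\ge10v/9$, and we lower $w_u$
to $10v/9$. Neither step increases $F$. Alternatively, we lower $w_u$ to
$v$ at fixed $W$, and then raise $w_d$ until $W=W_+$. Neither of these
steps decreases $F$. We arrive at our main result,
\begin{equation}
F_-\!\left(\frac{10}9v,\;\frac53W_d\right)\;\le\;m_X^2\;\le\;
F_+\!\left(v,\;\frac53W_+-\frac32v\right).
\label{main}
\end{equation}
Through Equations (\ref{z}), (\ref{SG}), (\ref{G}), and (\ref{up}), both
sides are explicit functions of $m_u$, $m_d$, and $g$. If we use only
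Equation (\ref{GOR}) in place of Equation (\ref{Fbound}), we get the
weaker but simpler form
\begin{equation}
\mu_d^2+8\sin(\pi/9)\,v\le m_X^2\le4\sqrt3\,W_+ .
\label{simple}
\end{equation}

Equation (\ref{main}) holds for all quark masses, and with the best
$\lambda$ it becomes exact as $\mu_u/\mu_d\to0$. For the opposite regime,
comparison with the theory at $z_d=0$ gives $w_u\ge10W_u/9$. We insert
this into Equation (\ref{GOR}), and use $w_d\ge5W_d/3$ on the left and
$c_u<3t_d/2$ on the right. The result is
\begin{equation}
\mu_u^2+\mu_d^2\le m_X^2\le\mu_u^2+\frac53t_d\,(W_+-W_u).
\label{pyth}
\end{equation}
The left-hand inequality does not depend on the particular frequencies.
By the same argument, for any finite sum of cosines with positive
coefficients and dimensions below 1, the squared meson mass is at least
the sum of the squared masses which the cosines generate separately.

\section{Comparison with the Masses of the X17 and the E38 Particles}

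We keep the values $\alpha=1/137$ and $R_T=0.40$ fm of \cite{Won24}. The
$\overline{\rm MS}$ quark masses at 2 GeV are $m_u=2.16$ MeV and
$m_d=4.70$ MeV \cite{PDG24}. The open-string model does not specify at
what scale these should be identified with the (1+1)D masses, so we also
multiply both by a common factor $s$. Table \ref{tb1} lists the
intermediate quantities and the bounds. All entries are direct evaluations
of the formulas above.

\begin{table}[h]
\centering
\caption{Bounds on the light QED meson mass from Equation (\ref{main}) with
$\lambda=1/10$, and the first-order estimate (\ref{heavy}) of the heavy
mass, for $(m_u,m_d)=s\,(2.16,4.70)$ MeV.}
\label{tb1}
\vspace{0.2cm}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & $s=1$ & $s=1.08$ & $s=1.30$ & Refs.~\cite{Won20,Won24} & Reported\\
\hline
$z_u$ (MeV$^{9/5}$) & 9.882 & 10.586 & 12.456 & & \\
$\mu_u$ (MeV) & 5.83 & 6.05 & 6.63 & & \\
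$\mu_d$ (MeV) & 12.06 & 12.86 & 15.00 & & \\
$W_u$ (MeV$^2$) & 12.41 & 13.39 & 16.05 & & \\
$W_d$ (MeV$^2$) & 20.98 & 23.86 & 32.49 & & \\
$v$ (MeV$^2$) & 16.56 & 17.97 & 21.80 & & \\
$W_+$ (MeV$^2$) & 38.53 & 42.89 & 55.58 & & \\
$F_-$ (MeV$^2$) & 197.4 & 222.0 & 295.0 & & \\
$F_+$ (MeV$^2$) & 252.6 & 282.0 & 368.2 & & \\
\hline
$m_X$ (MeV) & 14.0--15.9 & 14.9--16.8 & 17.1--19.2 & $17.9\pm1.5$
 & $16.94\pm0.24$ \cite{Kra21}\\
$m_E$ (MeV) & $\approx39.1$ & $\approx39.5$ & $\approx40.4$ & $36.4\pm3.8$
 & 37.4--40.9 \cite{Abr19}\\
\hline
\end{tabular}
\end{table}

For the tabulated quark masses we find
\begin{equation}
14.0~{\rm MeV}\le m_X\le15.9~{\rm MeV},
\end{equation}
which fixes the mass of the effective theory to about $\pm6\%$. The
simpler Equation (\ref{simple}) gives 13.8 to 16.4 MeV. Neither $m_\pi$
nor $\alpha_s$ has entered. For comparison, first-order form factor
perturbation theory in $z_u$ gives
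$m_X^2\approx\mu_d^2+4\sqrt3\,v=(145+115)$ MeV$^2$. The correction is
almost as large as the leading term, and the result, 16.1 MeV, is
excluded by our upper bound.

The bounds put $m_X$ below 16.9 MeV at $s=1.08$ and above it at $s=1.30$.
Such factors are smaller than the increase of about 35\% in the
$\overline{\rm MS}$ masses between 2 GeV and 1 GeV \cite{PDG24}. The model
can thus accommodate the X17 with reasonable quark masses. It cannot
predict the mass more precisely until the matching of the quark masses and
the radius $R_T$ are fixed independently.

For the heavy meson we expand the cosines of Equation (\ref{L}) to second
order in $\sigma$ and average over the vacuum of $\chi$. To first order in
the condensates,
\begin{equation}
m_E^2\approx M^2+\frac{4\pi}5\,(4w_u+w_d).
\label{heavy}
\end{equation}
For $s=1$, Equations (\ref{euler}), (\ref{low}), and (\ref{up}) confine
$4w_u+w_d$ to between about 104 and 113 MeV$^2$, so that
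$m_E\approx39$ MeV. For the quark masses which give the X17, the estimate
is near 40 MeV, within the spread of the Dubna values. Equation
(\ref{heavy}) is not a bound. A higher-order term of the natural size
$m_X^3/M$ would shift $m_E$ by 1 to 2 MeV.

\section{Implications for the Open-String Model}

\subsection{The Chiral Limit and the Dependence on the Coupling Constant}

Let $m_u/M\to0$ at a fixed ratio $m_d/m_u$. Then
$\mu_d/\mu_u\propto(m_u/M)^{5/18}\to0$. We choose $1-\lambda=W_d/W_u$ in
Equation (\ref{up}), which gives $W_+/W_u\to1$. The two sides of Equation
(\ref{pyth}) then coincide asymptotically, and
\begin{equation}
m_X=0.8206\;m_u^{5/9}M^{4/9}\,[1+o(1)] .
\end{equation}
Thus $m_X^2\propto m_u^{10/9}\alpha^{4/9}$ in the chiral limit. If instead
the $d$ quark dominates, $m_X^2\propto m_d^{5/3}\alpha^{1/6}$. In neither
regime is the quark mass term proportional to $\alpha$, as was assumed in
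\cite{Won20,Won24}.

\subsection{The Pion Cannot Calibrate the QED Mesons}

In the quasi-Abelian QCD sector with two flavors, the charges are equal
and $g_s^2=4\alpha_s/R_T^2$. For small quark masses the pion mass is
$2.008\,m_{ud}^{2/3}g_s^{1/3}$ \cite{Smi97}, where $m_{ud}=(m_u+m_d)/2$.
With $\alpha_s=0.68$, as in \cite{Won24}, we have $g_s=814$ MeV. The
tabulated quark masses then give a pion of 43 MeV. A pion of 135 MeV needs
$m_{ud}\approx19$ MeV, and hence $m_u\approx12$ MeV at the tabulated
ratio $m_u/m_d$.

The light-front Hamiltonian of (1+1)D QED in the quark variables is the
free Hamiltonian plus a non-negative Coulomb term \cite{Ber77}. Every
neutral state contains at least two quarks or antiquarks, so that
$m_X\ge2m_u\approx24$ MeV. In the two-flavor model with these parameters,
one set of (1+1)D quark masses therefore cannot describe both the pion and
the X17. If the X17 is a QED meson, most of the pion mass must come from
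dynamics outside this model.

\subsection{Excited QED Mesons and the QED Neutron}

In the chiral limit the light sector is the sine-Gordon model with
$\xi=1/9$. It contains eight mesons of alternating parity, with the masses
$m_X\sin(n\pi/18)/\sin(\pi/18)$, and a soliton. Across the soliton, $\chi$
changes by $2\pi/\beta=\sqrt{5\pi}$ while $\sigma$ returns to zero. By
Equation (\ref{modes}), $\phi_u$ changes by $\sqrt\pi$ and $\phi_d$ by
$2\sqrt\pi$. The soliton thus carries the quark numbers $udd$ of the QED
neutron proposed in \cite{Won22}, and its mass is
$m_X/[2\sin(\pi/18)]=2.88\,m_X$. These ratios hold only in the chiral
limit. They should not be applied at the quark masses of Table \ref{tb1},
where $\mu_d>\mu_u$.

\section{Conclusions and Discussions}

We have replaced the semi-empirical formula for the light QED meson by
upper and lower bounds derived from the (1+1)D dynamics. The flavor mixing
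is included, and the condensates are bounded within the theory. The
lightest meson is an isolated pseudoscalar, with a mass between 14.0 and
15.9 MeV for the tabulated current quark masses. Moderately larger quark
masses bring it to the X17 mass, with a heavy partner estimated near
40 MeV. The rough agreement of the model with the reported masses thus
survives, but its common description of the QED mesons and the pion does
not.

The bounds rest on the completeness of the light-front Fock space, which
passes the test (\ref{test}), and on the sine-Gordon results (i)--(v).
They are field-theoretical derivations and not theorems of constructive
field theory. They apply to the effective theory (\ref{eff}). We have
included the leading correction from the heavy field, but we have not
bounded the remainder. It is of relative order $(m_X/M)^{12/5}$, which is
about 0.13 for $s=1$, and it enters the couplings through ratios such as
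$m_d^2/M^2\approx0.02$ and $m_u^2/(m_dM)\approx0.03$. A lattice
Hamiltonian calculation like that of \cite{Cuo26}, with charges in the
ratio $2:-1$, would measure this remainder and the mass of the heavy
state. Whether a QED flux tube forms in (3+1)D, and whether the X17 and
the E38 exist, remain open questions.

\end{document}
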